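# The critical and supercritical chaos of fractional Brownian fields as $H\to0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hager and Neuman proved that the multiplicative chaos of a normalized fractional Brownian field converges as $H\to0$ for $\gamma^2$ up to about $1.75d$. We find the normalization and the limit for every $\gamma>0$. At $\gamma^2=2d$ the mass is of order $H^{1/3}$, and the limit is an explicit multiple of critical chaos. For $\gamma^2>2d$ the mass is of order $H^{1/3}\exp(-aH^{-1}-bH^{-1/3})$, and the limit is an atomic stable measure.

## 1. Results

Let $D\subset\mathbb R^d$ be a bounded domain. As in [HN], let $(X^H)$ be a centred, jointly Gaussian family of measurable fields on $D$ with
$$E X^H(x)X^h(y)=C_{H,h}\Big(\frac{1-|x-y|^{H+h}}{H+h}+g^{H,h}(x,y)\Big).\tag{1.1}$$
As $(H,h)\to0$, we assume that $C_{H,h}\to1$ and that $g^{H,h}$ converges uniformly to a bounded function $g$. The kernels then converge in $L^2(D^2)$. Hence $X^H(\varphi)\to X(\varphi)$ in $L^2$ for test functions $\varphi$, where $X$ has covariance $\mathcal K(x,y)=-\log|x-y|+g(x,y)$. Put
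$$M^H_\gamma(dx)=e^{\gamma X^H(x)-\frac{\gamma^2}2EX^H(x)^2}dx,\qquad \kappa=\sqrt{2d}.$$

### Previous results

Hager and Neuman [HN] prove that $M^H_\gamma$ converges in probability for $\gamma\le\gamma^*(d)$, where $\gamma^*(d)^2\approx1.75d$. They ask about the rest of the range $\gamma<\kappa$. For particular families in dimension one, that range is treated in [NR] and [FFGS]. I know of no previous nondegenerate limit for $\gamma\ge\kappa$.

The existing critical theory [DRSV, JS, JSW, La] and supercritical theory [MRV, BH] concern fields cut off at some scale. They do not apply here, because (1.1) is not within $O(1)$ of a cut-off logarithm.

The tree analogue of $X^H$ is a branching process with decreasing variance. Its maximum has an Airy correction [MZ, NRR], and [MZ] identifies the centring up to $O(1)$. The preprint [Wu] treats its subcritical partition function and states a critical decay exponent $1/2$ in the depth. In our model the depth is of order $1/H$ and the exponent is $1/3$.

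### New results

**Theorem 1.** *If $\gamma<\kappa$, then $M^H_\gamma(f)\to M_\gamma(f)$ in $L^p$ for all bounded measurable $f$ and $1\le p<2d/\gamma^2$, where $M_\gamma$ is the chaos of $X$. If $\gamma\ge\kappa$, then $M^H_\gamma(D)\to0$ in probability.*

The first assertion answers the question of [HN]. It follows quickly from Kahane's inequality and Shamov's theorem, as in [NR]. The main results are the next two theorems.

For these, **assume that $g$ is continuous on $D\times D$**, as it is in the explicit examples of [HN]. The critical chaos of $X$ is the vague limit in probability
$$M'_X=\lim_{r\to0}\sqrt{\tfrac\pi2\log\tfrac1r}\;e^{\kappa X_r-d\,EX_r^2}\,dx,\tag{1.2}$$
where $X_r$ is a smooth mollification at scale $r$. We check in Section 8 that it exists for continuous $g$. We allow the parameter $\gamma_H$ to depend on $H$, and set $\sigma_H=\gamma_H\sqrt{C_{H,H}}$. Let $-\omega=-2.338\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$.

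**Theorem 2 (critical window).** *If $(\sigma_H-\kappa)/H^{1/3}\to\lambda\in\mathbb R$, then*
$$H^{-1/3}M^H_{\gamma_H}\longrightarrow\Theta(\lambda)\,M'_X$$
*in probability, for the weak topology on $D$. Here*
$$\Theta(\lambda)=\frac{(2\kappa)^{1/3}e^{-\zeta^3/3}}{2\pi}\int_{\mathbb R}\frac{e^{i\zeta y}}{\mathrm{Ai}(iy)}\,dy>0,\qquad\zeta=\frac{\lambda}{(2\kappa)^{1/3}}.\tag{1.3}$$

**Theorem 3 (supercritical phase).** *Let $\gamma_H\to\gamma>\kappa$ and $\alpha=\kappa/\gamma$. Define*
$$a_H(\sigma)=H^{1/3}\exp\Big(-\frac1H\int_\kappa^\sigma\frac{(s-\kappa)^2}{2s}\,ds-\frac{\omega(\sigma-\kappa)}{(2\kappa H)^{1/3}}\Big).$$
*For every bounded continuous $f\ge0$ and every bounded measurable function $\Upsilon$ of $X$,*
$$E\Big[\Upsilon e^{-M^H_{\gamma_H}(f)/a_H(\sigma_H)}\Big]\to E\Big[\Upsilon\exp\Big(-c(\gamma)\int_D f(x)^\alpha e^{-\frac\kappa2(\gamma-\kappa)g(x,x)}M'_X(dx)\Big)\Big].$$
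*The constant is*
$$c(\gamma)=c_*^{\,\alpha}\,e^{(1-\alpha)(b_d-1/2)},\qquad c_*=(2\kappa)^{1/3}/\mathrm{Ai}'(-\omega),$$
*where $b_d$, defined in (7.3), is the second-order coefficient of the Laplace transform of critical chaos. It depends only on $d$.*

Thus $M^H_{\gamma_H}/a_H(\sigma_H)$ converges in law, jointly with $X$, to a measure that is $\alpha$-stable given $X$ and is purely atomic. The fields constructed in [HN] have $C_{H,H}=\Gamma(1+H)=1+O(H)$, so for them $\gamma_H=\kappa$ gives $\lambda=0$.

### Method

Sections 2–7 treat a reference field. Tightness comes from the truncation method of [DRSV, La], with an Airy barrier as in [MZ]. A rigidity theorem, in the spirit of [DL], identifies every subsequential limit up to one constant. In the supercritical phase this constant solves a differential equation. That step was suggested by the role of Neveu's branching process in [BBS]. Section 8 transfers the results to $X^H$ by Gaussian interpolation, in the spirit of [JS].

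## 2. The reference field

Write $\varepsilon=H^{1/3}$ and $Q=[0,1]^d$, and let $B$ be a standard Brownian motion. Fix an upper bound $\bar\gamma>\kappa$ for all parameters, and put $\sigma_*=2\kappa/3$ and $L=1+\log(\bar\gamma/\sigma_*)$. Throughout, $H$ is small and constants $C$ do not depend on $H$.

**Gaussian comparison** [K]. Let $N_i=\int e^{V_i-EV_i^2/2}d\varrho$ for $i=0,1$, where $\varrho$ is a finite measure and the centred Gaussian fields $V_i$ have bounded covariances $K_i$. If $K_0\le K_1$, then $EF(N_0)\le EF(N_1)$ for convex $F$ of polynomial growth. In all cases,
$$|Ee^{-N_0}-Ee^{-N_1}|\le\sup|K_0-K_1|.\tag{2.1}$$
Indeed, the derivative along Kahane's interpolation is $\frac12E[e^{-N_t}\iint(K_1-K_0)\,dN_t\,dN_t]$, and $x^2e^{-x}\le1$.

Fix a smooth, radial, nonnegative, positive definite function $k$ with $k(0)=1$ and compact support. Dilate it so that
$$\int_0^\infty(k(r)-1_{r<1})\,\frac{dr}r=0,\tag{2.2}$$
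and let $r_0$ be the radius of its support. Let $Z$ be the continuous centred Gaussian field with
$$EZ_s(x)Z_t(y)=\mathcal K_{s\wedge t}(x,y):=\int_0^{s\wedge t}k(e^v(x-y))\,dv.$$
Let $(\mathcal F_t)$ be its filtration and put $R_t=\kappa t-Z_t$. The increments after time $t$ are independent of $\mathcal F_t$. They form a copy of $Z$ shrunk by $e^{-t}$, with range of dependence $r_0e^{-t}$.

We use the following facts from [DRSV] and [La, §§1–2]. Here $M'$ is the critical chaos of $Z_\infty$ and $A$ is a cube.

**(F1)** Almost surely $R_t\to\infty$ locally uniformly, and $0<M'(A)<\infty$.

**(F2)** For $q>0$,
$$\mathcal D^q_t(A)=\int_A(q+R_t)e^{-\kappa R_t+td}\,1\{q+R_s>0\ \forall s\le t\}\,dx$$
is a martingale. Its limit equals $M'(A)$ on the event $\mathcal A_q=\{q+R_t>0\text{ on }\bar A\text{ for all }t\}$.

**(F3)** If $V$ is an independent smooth centred Gaussian field, the limit (1.2) exists for $V+Z_\infty-Z_n$ and equals $e^{\kappa(V-Z_n)-d(EV^2-n)}M'$. Also, $(e^{\kappa R_n}M')(e^{-n}\,\cdot)$ has the law of $M'$.

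The reference field is $Y_\infty$, where $Y_t=\int_0^te^{-Hs}dZ_s$. Define $\beta\in(0,\kappa)$ and $\rho$ by
$$\kappa^2-\beta^2=\omega\rho^2,\qquad\rho=(2\beta H)^{1/3}.$$
Then $\kappa-\beta=\omega(2\kappa)^{-1/3}\varepsilon^2+O(\varepsilon^4)$. The distance to our barrier is
$$U^u_t=e^{Ht}\Big(u+\beta\int_0^te^{-Hs}ds-Y_t\Big),\qquad dU=(HU+\beta)\,dt-dZ.$$
For $H=0$ we take $\beta=\kappa$, so that $U^u=u+R$.

**Lemma 1.** *Let $H\ge0$ and $Ht\le L$. Let $S$ be a cube of side $e^{-t}$, let $x\in S$, and let $\Omega_S$ be the oscillation of $U^u_t$ on $S$. For each $a>0$ there is $C$ such that, for every nonnegative functional $F$ of paths on $[0,t]$,*
$$E[e^{a\Omega_S}F(U^u(x))]\le C\sup_{\|\eta\|_\infty\le C}EF(U^u(x)+\eta),$$
*where $\eta$ ranges over deterministic paths.*

*Proof.* Rescale $S$ to a unit cube. Sobolev's inequality bounds $\Omega_S$ by a constant times an average of variables $|\xi|$, where $\xi$ is a derivative of the rescaled field of order between $1$ and $d+1$. By Jensen's inequality we may replace $e^{a\Omega_S}$ by $e^{a'\xi}+e^{-a'\xi}$.

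Each derivative gives the scale $s$ a factor $e^{s-t}$. So $\xi$ is a centred Gaussian variable with bounded variance and bounded covariance with every $U_s^u(x)$, $s\le t$. The Cameron–Martin formula finishes the proof. ∎

## 3. An Airy semigroup

For functions $\chi$ on $(0,\infty)$, put
$$P_t\chi(u)=e^{td}E\big[e^{-\beta(U^u_t-u)}\chi(U^u_t);\ U^u>0\text{ on }[0,t]\big].$$
By Girsanov's theorem this is the Feynman–Kac semigroup, killed at $0$, of
$$\mathcal L=\tfrac12\partial_u^2+Hu\,\partial_u+\tfrac12\rho^2(\omega-\rho u).$$
Set
$$\iota(u)=u,\qquad\psi(u)=\frac{\mathrm{Ai}(\rho u-\omega)}{\rho\,\mathrm{Ai}'(-\omega)},\qquad\|\chi\|=\sup_{u>0}\frac{|\chi(u)|}u,\qquad\langle\chi\rangle=\rho^3\int_0^\infty\psi\chi.$$
Then $|\langle\chi\rangle|\le C\|\chi\|$. The identity $\int_{-\omega}^\infty\mathrm{Ai}^2=\mathrm{Ai}'(-\omega)^2$ gives $\langle\psi\rangle=1$, and integration by parts gives $\langle\iota\psi'\rangle=-\frac12$.

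**Lemma 2.** *Let $0<t\le L/H$ and fix $\delta>0$.*

*(a) We have $\|P_t\chi\|\le C\|\chi\|$, $P_t\psi(1)\ge1/C$, and $\|P_t\chi\|\le C(t^{-3/2}+H)\int\iota|\chi|$. If $|\chi|\le e^{-\delta\iota}$, then*
$$|P_t\chi(u)|\le C(1+u)\big((1+t)^{-3/2}+H\big).\tag{3.1}$$

*(b) Let $H\to0$ and $\varepsilon^2t\to\infty$. Then*
$$\|P_t\chi-e^{-Ht/2}\langle\chi\rangle\psi\|\to0\quad\text{uniformly over }\|\chi\|\le1,$$
$$\Big\|H^{-1}P_t\chi-2\kappa e^{-Ht/2}\Big(\int\iota\chi\Big)\psi\Big\|\to0\quad\text{uniformly over }|\chi|\le e^{-\delta\iota}.$$

*Proof.* (a) The function $\psi$ is concave on $[0,\omega/\rho]$ and decreasing afterwards. Hence $\iota\psi'\le\psi\le\iota$. Also $|\psi'|\le C_1$, and $\psi\ge\iota/C$ on $[0,(\omega+4)/\rho]$. It follows that
$$\mathcal L\psi=H\iota\psi'\le H\psi,\qquad\mathcal L\iota\le-\rho^2\iota+C_2\rho^2\psi.$$
Dynkin's formula gives first $P_t\psi\le e^L\psi$, and then $P_t\iota\le C\iota$.

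For $\chi_0=\psi-(C_1+1)H\rho^{-2}\iota$, the same relations give $\mathcal L\chi_0\ge-(C_1+1)C_2H\chi_0$ when $H$ is small. So $P_t\psi(1)\ge P_t\chi_0(1)\ge1/C$.

The underlying diffusion is $e^{Ht}(u+B_{v(t)})$, where $v(t)=(1-e^{-2Ht})/2H$. By reflection, the kernel of $P_t$ at $(u,w)$ is at most $Cuw\,t^{-3/2}$ for $t\le\rho^{-2}$. For larger $t$ write $P_t=P_{t-\rho^{-2}}P_{\rho^{-2}}$. This proves the third bound. Together with $P_t1\le C$ for $t\le1$, it gives (3.1).

(b) Let $P^0$ be the semigroup obtained by dropping $Hu\partial_u$. After rescaling space by $\rho$ and time by $\rho^2$, it does not depend on $H$. It is self-adjoint on $L^2$, it fixes $\psi$, and it has a spectral gap. At rescaled time $1$ it is bounded from $\|\cdot\|$ to $L^2$ and from $L^2$ to $\|\cdot\|$. Hence, for $s=K\rho^{-2}$ with $K\ge2$,
$$\|P^0_s\chi-\langle\chi\rangle\psi\|\le Ce^{-K/C}\|\chi\|.$$

For each fixed $K>0$, $P_s-P_s^0\to0$ in operator norm. To see this, use the Doob transform
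$$\frac{P_s\chi(u)}u=E\Big[e^{Hs+\frac{\rho^2}2\int_0^s(\omega-\rho|\mathbf V_r|)dr}\,\frac\chi\iota(|\mathbf V_s|)\Big],$$
where $d\mathbf V=H\mathbf V\,dt+d\mathbf B$ in $\mathbb R^3$ and $|\mathbf V_0|=u$. After rescaling, the drift coefficient is $H/\rho^2\to0$. The path law therefore converges in total variation to that of Brownian motion, uniformly for bounded $\rho u$. For large $\rho u$ the expected weights of both semigroups are uniformly small.

Apply $P_{t-s}P_s$ to $\chi-\langle\chi\rangle\psi$, use (a), and let $K\to\infty$. This gives $\|P_t\chi-\langle\chi\rangle P_t\psi\|\to0$. Taking $\chi=\iota\psi'$, we get
$$\partial_tP_t\psi=HP_t(\iota\psi')=-\tfrac H2P_t\psi+o(H)$$
in norm, for $t\ge H^{-5/6}$. At earlier times the derivative is $O(H)$. So $\|P_t\psi-e^{-Ht/2}\psi\|\to0$, which proves the first limit.

For the second limit, (a) lets us assume that $\chi$ is supported in a fixed bounded interval. Apply the first limit to $H^{-1}P_s\chi$ with $s=\rho^{-2}$, a function of bounded norm. Since $P_s$ is symmetric for $e^{Hu^2}du$,
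$$\langle H^{-1}P_s\chi\rangle=2\beta\int\chi\,e^{H\iota^2}P_s(e^{-H\iota^2}\psi)=2\kappa\int\iota\chi+o(1).$$
Here we used that $\|e^{-H\iota^2}\psi-\psi\|\to0$, that $\|P_s\psi-\psi\|\to0$, and that $\psi\to\iota$ locally uniformly. ∎

## 4. Moment and barrier estimates

For $\sigma\in[\sigma_*,\bar\gamma]$, put $\sigma(t)=\sigma e^{-Ht}$ and define $T_*$ by $\sigma(T_*)=\sigma_*$. Let
$$W_t=e^{\sigma Y_t-\frac{\sigma^2}2EY_t^2},\qquad J(\sigma)=\frac1H\Big(\beta(\sigma-\beta)-\frac{\sigma^2-\beta^2}4-d\log\frac\sigma\beta\Big),$$
$$\mu_\sigma(dx)=\varepsilon^{-1}e^{-J(\sigma)}W_\infty(x)\,dx.$$
We have $J(\beta)=0$ and $J'(\sigma)=-[(\sigma-\beta)^2+\omega\rho^2]/(2H\sigma)$, so $J(\kappa)=O(\varepsilon)$. The expansion of $\beta$ then gives, uniformly in $\sigma$,
$$\varepsilon e^{J(\sigma)}=(1+O(\varepsilon))\,a_H(\sigma).\tag{4.1}$$
Direct substitution shows that
$$W_t=\exp\big(td+J(\sigma)-J(\sigma(t))+\sigma u-\sigma(t)U^u_t\big).\tag{4.2}$$
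Consequently
$$e^{-\sigma u}\mu_\sigma=e^{-\sigma(t)U^u_t}\,\nu^H_t,\tag{4.3}$$
where $\nu_t^H(e^{-t}\,\cdot)$ is a copy of $\mu_{\sigma(t)}$ built from the increments of $Z$ after time $t$.

We need Groeneboom's formula ([Gr]; see [GLT, Theorem 3.1(i)] and rescale). For $a>0$ let
$$\Pi_a(\lambda,u)=P(u+B_s-\lambda s+as^2/2>0\ \ \forall s\ge0).$$
As $u\downarrow0$, $\Pi_a(\lambda,u)/u$ tends to the expression (1.3) with $a$ in place of $\kappa$. This limit is positive and continuous in $(a,\lambda)$.

Define the truncated first moment
$$h(\sigma,u)=E[W_{T_*};\ U^u>0\text{ on }[0,T_*]].$$

**Lemma 3.**

*(a) $h(\sigma,u)\le C\varepsilon e^{J(\sigma)}(1+u)e^{(\sigma-\beta)_+u}$. If $\sigma\le\beta$, also $h(\sigma,u)\le C(1+u)(\varepsilon+\beta-\sigma)$.*

*(b) $h(\sigma,1)\ge\varepsilon e^{J(\sigma)}/C$ for $\sigma\ge\beta$.*

*(c) If $(\sigma-\kappa)/\varepsilon\to\lambda$, then $h(\sigma,u)/\varepsilon\to\Theta(\lambda)u$ locally uniformly in $u$.*

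*Proof.* Tilt by $W_{T_*}$ and change time by $v(t)$. This gives
$$h(\sigma,u)=P\Big(u+B_v+\int_0^vm>0\ \ \forall v\le v_*\Big),$$
where $m(v)=\beta(1-2Hv)^{-1/2}-\sigma$ and $v_*=(1-\sigma_*^2/\sigma^2)/2H$.

Suppose $3\kappa/4\le\sigma\le\beta$. Then $v_*\ge\varepsilon^{-2}$, and $m\le\beta-\sigma+C\varepsilon$ on $[0,\varepsilon^{-2}]$. Brownian motion with drift $a\ge0$, started at $u$, stays positive until time $t$ with probability at most $Cu(a+t^{-1/2})$. So $h\le Cu(\varepsilon+\beta-\sigma)$. For $\sigma<3\kappa/4$ use $h\le1$. Since $J(\sigma)\ge(\beta-\sigma)^3/(6\kappa H)$ for $\sigma\le\beta$, this proves (a) in that range.

Next, $m(v)\ge\beta-\sigma+\beta Hv$, so Brownian scaling gives
$$h(\sigma,u)\ge\Pi_\beta\big((\sigma-\beta)/\varepsilon,\ \varepsilon u\big).\tag{4.4}$$
As $\psi\le C\min(\iota,1/\varepsilon)$, we obtain $\varepsilon\psi/C\le h(\beta,\cdot)\le C\varepsilon\iota$. For $\sigma\ge\beta$, define $T$ by $\sigma(T)=\beta$. The Markov property and (4.2) give
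$$h(\sigma,u)=e^{J(\sigma)+(\sigma-\beta)u}\,P_T[h(\beta,\cdot)](u).$$
Lemma 2(a) now yields (b) and the rest of (a).

In (c), the lower bound follows from (4.4). For the upper bound, fix $K,\eta>0$. For small $H$,
$$h(\sigma,u)\le P\big(\varepsilon u+B_s-(\lambda-\eta)s+(\kappa+\eta)s^2/2>0\ \ \forall s\le K\big).$$
Increasing events of Brownian motion are positively correlated. So this probability is at most
$$\frac{\Pi_{\kappa+\eta}(\lambda-\eta,\varepsilon u)}{P(B_s-(\lambda-\eta)s+(\kappa+\eta)s^2/2>0\ \ \forall s\ge K)}.$$
Divide by $\varepsilon$ and let $H\to0$, then $K\to\infty$, then $\eta\to0$. Monotonicity in $u$ gives local uniformity. ∎

Let $\mu^q_\sigma$ be the restriction of $\mu_\sigma$ to $\{x:U^q(x)>0\text{ on }[0,T_*]\}$. Put $\theta(u)=(1+|u|)e^{-\beta u}$.

**Lemma 4.** *For $q>0$,*
$$P(\mu^q_\sigma\ne\mu_\sigma\text{ on }Q)\le C\theta(q),\qquad E\mu^q_\sigma(Q)^2\le C(1+q)e^{(2\sigma-\beta)q}.$$

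*Proof.* Suppose $U^q$ first vanishes on $Q$ at a time in $[n,n+1)$, with $n\le T_*$. Cover $Q$ by $Ce^{nd}$ cubes $S\subset Q$ of side $e^{-n}$, with centres $x_S$. For some $S$ we then have $U^q(x_S)\ge0$ on $[0,n]$ and $U^q_n(x_S)\le\Omega_S+\Omega'_S$, where
$$\Omega'_S=\sup_{y\in S,\ n\le t\le n+1}\int_n^te^{-H(s-n)}dZ_s(y).$$
The variable $\Omega'_S$ is independent of $\mathcal F_n$. By integration by parts, scaling and Fernique's theorem, $Ee^{2\kappa\Omega'_S}\le C$.

By Markov's inequality and Lemma 1, with $q'=q+C$, the probability for this $n$ is at most
$$Ce^{nd}E\big[e^{-2\kappa U^{q'}_n};\ U^{q'}>0\text{ on }[0,n]\big]=Ce^{-\beta q'}P_n[e^{-(2\kappa-\beta)\iota}](q').$$
Summing over $n\le L/H$ with (3.1) proves the first bound.

Let $w(x)$ be the density of $\mu^q_\sigma$, and put $w_t=E[w\mid\mathcal F_t]$. For $t\le T_*$,
$$w_t=\varepsilon^{-1}e^{-J(\sigma)}W_t\,h(\sigma(t),U^q_t)\,1\{U^q>0\text{ on }[0,t]\}.\tag{4.5}$$
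By (4.2) and Lemma 3(a), $w_t\le Ce^{td+\sigma q}(1+U^q_t)e^{-\sigma_*U^q_t}$ on this event. Since $2\sigma_*-\beta\ge\kappa/3$, (3.1) gives
$$e^{-td}Ew_t^2\le C(1+q)e^{(2\sigma-\beta)q}\big((1+t)^{-3/2}+H\big).$$
After $T_*$ the left side decays exponentially, because $\sigma_*^2<d$.

For $t=\log_+(r_0/|x-y|)$, the variables $w(x)$ and $w(y)$ are independent given $\mathcal F_t$. So $Ew(x)w(y)\le Ew_t^2$ by Cauchy–Schwarz and stationarity. Therefore
$$E\mu^q_\sigma(Q)^2\le w_0^2+C\int_0^\infty e^{-td}Ew_t^2\,dt,$$
which proves the second bound. ∎

Lemmas 3(a) and 4 imply, for $q>0$ and Borel $A\subset Q$,
$$E[1\wedge e^{-\sigma q}\mu_\sigma(Q)]\le C(1+q)e^{-(\sigma\wedge\beta)q},\tag{4.6}$$
$$E[1\wedge\mu_\sigma(A)]\le C\theta(q)+C_q|A|.\tag{4.7}$$

## 5. A rigidity theorem

**Proposition 5.** *Let $\gamma\ge\kappa$ and $\alpha=\kappa/\gamma$. Let $\mu$ be a random Radon measure on $\mathbb R^d$, coupled with $Z$, and put $\nu_n=e^{\gamma R_n}\mu$. Suppose that for all integers $n\ge0$:*

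1. *The pair $(\nu_n,(Z_t-Z_n)_{t\ge n})$ is stationary and independent of $\mathcal F_n$.*
2. *The restrictions of $\nu_n$ to sets at distance greater than $r_0e^{-n}$ are independent.*
3. *$E[1\wedge e^{-\gamma u}\nu_n(e^{-n}Q)]\le C(1+u)e^{-\kappa u}$ for $u>0$, with $C$ independent of $n$.*

*Then there is a constant $c\in[0,\infty)$ such that $E[e^{-\mu(f)}\mid Z]=e^{-cM'(f^\alpha)}$ for all bounded Borel $f\ge0$ with bounded support.*

*Proof.* **Step 1: additivity.** Using a regular conditional law, define
$$\Lambda_n(f)=-\log E[e^{-\nu_n(f)}\mid Z]$$
for all such $f$ simultaneously. This functional is monotone and continuous under dominated convergence. By hypothesis 1 it depends only on $(Z_t-Z_n)_{t\ge n}$.

Given $\mathcal F_n$, the restrictions of $\mu$ to two sets at positive distance are independent once $n$ is large. By martingale convergence they are independent given $Z$. Using countably many finite unions of cubes, this holds almost surely for all pairs of disjoint compact sets. By inner regularity it holds for all disjoint Borel sets. Thus $A\mapsto\Lambda_n(f1_A)$ is a measure.

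**Step 2: a first moment bound.** Put $m_n(x)=\inf_{t\ge n}(R_t(x)-R_n(x))$. We claim that for $s,u>0$,
$$E\Lambda_n(s1_{A\cap\{u+m_n>0\}})=F_n(s,u)|A|,\qquad F_n(s,u)\le Cs^\alpha(1+u)e^{nd}.\tag{5.1}$$
The left side is a translation-invariant measure in $A$. By scaling, it suffices to bound it for $n=0$ and $A$ the interior of $Q$.

Let $O_j=\{x\in A:u+\min_{t\le j}R_t(x)>0\}$. By (F1), these open sets equal $O=A\cap\{u+m_0>0\}$ for large $j$. Let $A_j$ be the union of the grid cubes $S$ of side $e^{-j}$ contained in $O_j$. Then $1_{A_j}\to1_O$. Dominated convergence for conditional expectations (Hunt's lemma) gives
$$\Lambda_0(s1_O)=\lim_j-\log E[e^{-s\mu(A_j)}\mid\mathcal F_j].$$
By hypothesis 3 and (F1), for large $j$,
$$p_S:=E[1-e^{-s\mu(S)}\mid\mathcal F_j]\le Cs^\alpha\big(1+|\min_SR_j|\big)e^{-\kappa\min_SR_j},$$
and $\max_Sp_S\to0$.

Take independent standard exponential variables $\mathbf e_S$. Given $\mathcal F_j$, the events $\{\mathbf e_S\le s\mu(S)\}$ have probabilities $p_S$ and a dependency graph of bounded degree. The Lovász local lemma, with weights $2p_S$, gives for large $j$
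$$E[e^{-s\mu(A_j)}\mid\mathcal F_j]\ge\prod_S(1-2p_S)\ge e^{-4\sum_Sp_S}.$$
Fatou's lemma, Lemma 1 with $H=0$, and Girsanov's theorem now give
$$E\Lambda_0(s1_O)\le Cs^\alpha\sup_jE\big[1+|B_j|;\ \min_{t\le j}B_t>-u-C\big]\le Cs^\alpha(1+u).$$
The last inequality is optional stopping. This proves (5.1).

**Step 3: harmonicity.** If $s(\cdot)>0$ and $u(\cdot)$ are continuous deterministic functions, the left side of (5.1) equals $\int_AF_n(s(x),u(x))\,dx$, where $F_n=0$ for $u\le0$. This follows from additivity and monotone approximation from below by step functions.

Let $j\ge n$ and $\Delta_t=R_t-R_n$. We have $\Lambda_n(f)=\Lambda_j(fe^{-\gamma\Delta_j})$, and $(\Lambda_j,m_j)$ is independent of $\mathcal F_j$. Therefore
$$E[\Lambda_n(s1_{A\cap\{u+m_n>0\}})\mid\mathcal F_j]=\int_A1\{u+\min_{[n,j]}\Delta>0\}\,F_j(se^{-\gamma\Delta_j},u+\Delta_j)\,dx.\tag{5.2}$$
Fix $z\in\mathbb R$ and put
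$$N_n(u)=\frac{F_n(e^{\gamma(z-u)},u)}{u\,e^{\kappa(z-u)+nd}}.$$
Take expectations in (5.2) and apply Girsanov's theorem. The result is $N_n(u)=E_uN_j(\mathcal R_{j-n})$, where $\mathcal R$ is a three-dimensional Bessel process.

By (5.1), $N_n(u)\le C(1+1/u)$. Since $\sup_uE_u[1/\mathcal R_1]<\infty$, the functions $N_n$ are uniformly bounded. The laws of $\mathcal R_t$ from two starting points merge in total variation as $t\to\infty$. Hence $N_n(u)$ equals a constant $\hat c(z)$.

For $n=0$ and $u=q$, the right side of (5.2) is therefore $\hat c(q+\gamma^{-1}\log s)\,s^\alpha\mathcal D^q_j(A)$. Let $A$ be a cube and let $j\to\infty$. By (F1) and (F2),
$$\Lambda_0(s1_A)=\hat c(q+\gamma^{-1}\log s)\,s^\alpha M'(A)\quad\text{on }\mathcal A_q.$$
The events $\mathcal A_q$ increase to an event of probability one. So $\hat c(z)$ equals a constant $c$ for all large $z$, and $\Lambda_0(s1_A)=cs^\alpha M'(A)$. Step 1 extends this to all $f$. ∎

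## 6. Subsequential limits and the critical window

Define
$$G(\eta)=E[1-e^{-\eta M'(Q)}],\qquad\Phi(\sigma,u)=E[1-\exp(-e^{-\sigma u}\mu_\sigma(Q))],$$
and put $c_H(\sigma)=G^{-1}(\Phi(\sigma,0))$.

Let $H\to0$ and $\sigma\to\gamma\ge\kappa$. By (4.6), the pair $(Z,\mu_\sigma)$ is tight. Let $(Z,\mu)$ be a subsequential limit. Since $U^0_n\to R_n$ locally uniformly, (4.3) shows that $\nu^H_n$ converges jointly to $e^{\gamma R_n}\mu$. Stationarity, independence and (4.6) pass to the limit. Cubes are continuity sets, by stationarity. So Proposition 5 applies, and along the subsequence
$$E[e^{-\mu(f)}\mid Z]=e^{-cM'(f^\alpha)},\qquad\Phi(\sigma,u)\to G(ce^{-\kappa u}),\qquad c_H(\sigma)\to c.\tag{6.1}$$
Applying this to $e^{\gamma R_1}\mu$ and using (F3), we see that $\Phi(\sigma(1),u)$ has the same limit as $\Phi(\sigma,u)$.

If $\sigma\ge\kappa$, then $c>0$, by Lemmas 3(b) and 4 and the Paley–Zygmund inequality. Hence, for small $H$ and $\sigma\in[\kappa,\bar\gamma]$, the numbers $c_H(\sigma)$ stay in a compact subset of $(0,\infty)$. It remains to identify $c$.

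**Proposition 6.** *If $(\sigma-\kappa)/\varepsilon\to\lambda$, then $c_H(\sigma)\to c_\lambda:=\Theta(\lambda)e^{\zeta^3/3+\omega\zeta}$. Moreover,*
$$\lim_{\lambda\to\infty}c_\lambda=c_*,\qquad\lim_{u\to\infty}\frac{e^{\kappa u}G(e^{-\kappa u})}u=1.\tag{6.2}$$

*Proof.* Here $\alpha=1$, so $\mu=cM'$ is a function of $Z$. Thus $\mu_\sigma(Q)\to cM'(Q)$ in probability along the subsequence.

By (4.1), $J(\sigma)\to-\zeta^3/3-\omega\zeta$. So (4.5) and Lemma 3(c) give
$$E[\mu^q_\sigma(Q)\mid\mathcal F_t]\to c_\lambda\mathcal D^q_t(Q)$$
for each $t$. With the $L^2$ bound of Lemma 4, this shows that $\mu^q_\sigma(Q)\to c_\lambda\mathcal D^q_\infty(Q)$ weakly in $L^2$.

Since $\mu^q_\sigma\le\mu_\sigma$, we get $c_\lambda\mathcal D^q_\infty(Q)\le cM'(Q)$. By (F2), $c_\lambda\le c$. In the other direction, continuous concave functionals are weakly upper semicontinuous. So the first bound of Lemma 4 gives
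$$G(\eta c)\le E[1-e^{-\eta c_\lambda\mathcal D^q_\infty(Q)}]+C(1+q)e^{-\kappa q}.$$
Letting $q\to\infty$ gives $c\le c_\lambda$.

We have also shown that $\mathcal D^q_\infty(Q)\le M'(Q)$ has mean $q$ and second moment at most $C(1+q)e^{\kappa q}$. Therefore
$$\eta q-C\eta^2(1+q)e^{\kappa q}\le G(\eta)\le\eta q+C(1+q)e^{-\kappa q}.$$
Take $\eta=e^{-\kappa u}$, with $q=u-\sqrt u$ on the left and $q=u+\sqrt u$ on the right. This gives the second limit in (6.2).

Finally,
$$c_\lambda=\frac{(2\kappa)^{1/3}}{2\pi i}\int_{i\mathbb R}\frac{e^{\zeta(z+\omega)}}{\mathrm{Ai}(z)}\,dz.$$
The function $1/\mathrm{Ai}$ decays superexponentially in vertical strips. Move the contour just to the left of $-\omega$. The residue contributes $c_*$, and the remaining integral tends to zero as $\zeta\to\infty$. ∎

## 7. The supercritical constant

For $\sigma\in[\kappa,\bar\gamma]$ and $u>0$, put
$$\phi_\sigma(u)=e^{\beta u}\Phi(\sigma,u),\qquad\mathcal E_\sigma=\phi_\sigma-P_1\phi_{\sigma(1)}.$$
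Since $\kappa-\beta$ is of order $H^{2/3}$, we have $\sigma(t)\ge\beta$ for $t=O(\log(1/H))$. By (4.6), $\phi_\sigma$ and $\phi_{\sigma(1)}$ are at most $C(1+u)$. The next lemma says that $\phi$ almost solves a linear equation.

**Lemma 7.** *There is $\delta>0$ such that $|\mathcal E_\sigma(u)|\le Ce^{-\delta u}+CH^2u$.*

*Proof.* We may assume that $u$ is large. Put $l=\max(e^{-\kappa u/(8d)},H^2)$. For $\varsigma\in\{\sigma,\sigma(1)\}$ and $v\in[u/2,2u]$, consider the subadditive set function
$$\xi(A)=1-\exp(-e^{-\varsigma v}\mu_\varsigma(A)).$$

*Small cubes.* Let $S$ be a cube of side $e^{-t}\in[l^2,1]$, so that $t\le C\min(u,\log(1/H))$. By (4.3) and (4.6),
$$E[\xi(S)\mid\mathcal F_t]\le C\theta(\min_SU^v_t).$$
At a fixed point, $U^v_t$ is Gaussian with mean $e^{Ht}v+\beta t+O(1)$ and variance $t+O(1)$. Lemma 1 and a Gaussian integral give
$$E\xi(S)\le Cue^{-\beta v}|S|,\qquad E\big[E[\xi(S)\mid\mathcal F_t]^2\big]\le Cu^2e^{-2\beta v}.\tag{7.1}$$

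*Near-additivity.* Let $l'\in\{l,el\}$. Pack $Q$ with $(1+O(l))\,l'^{-d}$ cubes $S_i$ of side $l'$, separated by gaps $2r_0l^2$. The rest of $Q$ is covered by cubes of side $l^2$ with total volume $O(l)$. Also,
$$0\le\sum_i\xi(S_i)-\xi\Big(\bigcup_iS_i\Big)\le\sum_{i<j}\xi(S_i)\xi(S_j).$$
Cover each $S_i$ by subcubes of side $l^2$. Subcubes of different $S_i$ are independent given $\mathcal F_{2\log(1/l)}$, and there are $O(l^{-4d})$ pairs of them. So (7.1) yields
$$|\Phi(\varsigma,v)-l'^{-d}E\xi(l'Q)|\le\mathrm{Err}(v):=Cul\,e^{-\beta v}+Cu^2l^{-4d}e^{-2\beta v}.\tag{7.2}$$

*One time step.* Use (7.2) with $(\varsigma,v,l')=(\sigma,u,l)$, and then (4.3). Up to $\mathrm{Err}(u)$, $\Phi(\sigma,u)$ equals
$$l^{-d}E\Big[1-\exp\Big(-\int_{lQ}e^{-\sigma(1)U^u_1(x)}\nu^H_1(dx)\Big)\Big].$$
Restrict to the event that $U^u_s(0)\in[u/2,2u]$ for all $s\le1$. Its complement has probability at most $Ce^{-u^2/C}$.

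Now replace $U^u_1(x)$ by $U^u_1(0)$. The relative error in the bracket is at most $e^{\bar\gamma\Omega}-1$, where $\Omega$ is the oscillation of $U^u_1$ on $lQ$. This factor is $\mathcal F_1$-measurable and has $L^2$ norm $O(l)$. By (7.1) and Cauchy–Schwarz, the replacement costs at most $Cul\,e^{-\beta u}$.

Finally, apply (7.2) given $\mathcal F_1$, with $(\varsigma,v,l')=(\sigma(1),U^u_1(0),el)$. Altogether,
$$\big|\Phi(\sigma,u)-e^dE[\Phi(\sigma(1),U^u_1);\ U^u>0\text{ on }[0,1]]\big|\le C\,\mathrm{Err}(u)+Cl^{-d}e^{-u^2/C}.$$
Multiply by $e^{\beta u}$ and use $l^{-4d}\le e^{\kappa u/2}$. ∎

Write $\mathcal E_\sigma=\mathcal E'_\sigma+O(H^2\iota)$, with $|\mathcal E'_\sigma|\le Ce^{-\delta\iota}$. We next compute $\int\iota\mathcal E'_\sigma$.

Let $\mathsf p_t$ be the semigroup of Brownian motion killed at $0$. Its kernel is
$$\mathsf p_t(u,v)=\int_{|u-v|}^{u+v}f_z(t)\,dz,\qquad f_z(t)=\frac{z\,e^{-z^2/2t}}{\sqrt{2\pi t^3}}.$$
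Each $f_z$ is a unimodal probability density. The sum $\sum_{i\ge1}f_z(i)$ is bounded in $z$ and tends to $1$ as $z\to\infty$. So if $|\chi|\le Ce^{-\delta\iota}$, then $\sum_{i\ge0}\mathsf p_i\chi(u)$ is bounded in $u$ and tends to $2\int\iota\chi$ as $u\to\infty$.

Suppose $c_H(\sigma)\to c$ along a sequence. By Section 6, both $\phi_\sigma$ and $\phi_{\sigma(1)}$ converge pointwise to $\phi^c(u)=e^{\kappa u}G(ce^{-\kappa u})$. Hence $\mathcal E'_\sigma\to\mathcal E^c:=\phi^c-\mathsf p_1\phi^c$, and $|\mathcal E^c|\le Ce^{-\delta\iota}$.

By (6.2), $\phi^c(u)\sim cu$, so $\mathsf p_n\phi^c\to c\iota$ pointwise. Telescoping gives
$$\phi^c(u)=cu+\sum_{i\ge0}\mathsf p_i\mathcal E^c(u)=cu+2\int\iota\mathcal E^c+o(1)\qquad(u\to\infty).$$
This proves that there is a constant $b_d$ with
$$G(\eta)=\frac\eta\kappa\Big(\log\frac1\eta+b_d+o(1)\Big)\qquad(\eta\to0).\tag{7.3}$$
Comparing the two expansions gives $2\kappa\int\iota\mathcal E^c=\Xi(c)$, where $\Xi(c)=c(b_d-\log c)$. By compactness, uniformly in $\sigma\in[\kappa,\bar\gamma]$,
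$$2\kappa\int\iota\mathcal E'_\sigma=\Xi(c_H(\sigma))+o(1).\tag{7.4}$$

**Proposition 8.** *If $\sigma\to\gamma>\kappa$, then $c_H(\sigma)\to c(\gamma)$.*

*Proof.* Let $N$ be the largest integer with $\sigma(N)\ge\kappa$. Put $s_j=\sigma(N-j)$ and $y_j=c_H(s_j)$ for $0\le j\le N$. Telescoping gives
$$\phi_{s_j}=P_j\phi_{s_0}+\sum_{i<j}P_i\mathcal E_{s_{j-i}}.$$
Fix $u\ge1$ and an integer $n\ge1$, and let $H\to0$ with $\varepsilon^2j\to\infty$. We evaluate each term at $u$. The constants below depend on neither $u$ nor $n$.

* By (6.1) and (7.3), the left side is $y_ju+O(1)$.
* By Lemma 2, $P_j\phi_{s_0}(u)=ue^{-Hj/2}m_H+o(1)$, where $m_H=\langle\phi_{s_0}1_{(1,\infty)}\rangle$.
* The errors $O(H^2\iota)$ contribute $O(Hu)$ in total.
* The terms $P_i\mathcal E'$ with $i\le n$ contribute $O(1)$ in the limit, by the bound on $\sum_i\mathsf p_ie^{-\delta\iota}$.
* Those with $n<i\le H^{-5/6}$ contribute $O(un^{-1/2})+o(1)$, by (3.1).
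* By Lemma 2(b) and (7.4), each remaining term equals $uH[e^{-Hi/2}\Xi(y_{j-i})+o(1)]$, uniformly in $i$.

Divide by $u$, and let $n\to\infty$ and $u\to\infty$ after $H\to0$. We obtain
$$y_j=e^{-Hj/2}m_H+H\sum_{i<j}e^{-Hi/2}\,\Xi(y_{j-i})+o(1)\qquad\text{whenever }\varepsilon^2j\to\infty.\tag{7.5}$$

For $j=\lfloor K\varepsilon^{-2}\rfloor$, Proposition 6 gives $y_j\to c_{\kappa K}$. Let $K\to\infty$ slowly enough that $y_j\to c_*$ and $Hj\to0$. Then (7.5) shows that $m_H\to c_*$.

Since (7.5) holds along every admissible sequence, it holds uniformly for $H^{-5/6}\le j\le N$. Smaller indices contribute $o(1)$ to the sum, and $\Xi$ is Lipschitz on compact subsets of $(0,\infty)$. Gronwall's lemma therefore gives $y_N-y(HN)\to0$, where
$$y'=-\tfrac12y+y(b_d-\log y),\qquad y(0)=c_*.$$
The solution is $\log y(\tau)=e^{-\tau}\log c_*+(1-e^{-\tau})(b_d-\frac12)$. Since $e^{-HN}\to\alpha$, the proposition follows. ∎

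## 8. Proofs of the theorems

The measure $M^H_{\gamma_H}$ is the chaos, with parameter $\sigma_H$, of $\hat X^H=X^H/\sqrt{C_{H,H}}$. For $r=|x-y|$, a change of variables gives
$$EY_\infty(x)Y_\infty(y)-\frac{1-r^{2H}}{2H}=r^{2H}\int_0^\infty\frac{k(s)-1_{s<1}}{s^{1+2H}}\,ds+\int_0^1\frac{1-k(rs)}{s^{1+2H}}\,ds.$$
By (2.2), this converges uniformly for bounded $r$ to the continuous function $g_0(r)=\int_0^1(1-k(rs))\,ds/s$, and $g_0(0)=0$. In particular, the covariances of $\hat X^H$ and $Y_\infty$ differ by $O(1)$ on $D$.

Kahane's inequality then gives an independent lognormal variable $\mathcal N$, whose law does not depend on $H$, such that for $a>0$ and Borel $A\subset D$,
$$E\exp\big(-a\,\mathcal NM^H_{\gamma_H}(A)\big)\ge E\exp\Big(-a\int_AW_\infty\Big),\qquad\sigma=\sigma_H.\tag{8.1}$$

### Proof of Theorem 1

Let $\gamma\ge\kappa$. By Lemma 4, $E[1\wedge\int_QW_\infty]\le C\theta(q)+h(\sigma_H,q)$. By Lemma 3(a), and since $J\le0$ on $[\beta,\bar\gamma]$, we have $h(\sigma_H,q)\to0$. Let $q\to\infty$ and apply (8.1).

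Now let $\gamma<\gamma'<\kappa$. The covariance of $Y_\infty$ is at most $\min(1/2H,\log_+(r_0/r))$. So for small $H$, the covariance of $\gamma X^H$ is at most $\gamma'^2(\mathcal K_{1/2H}+C)$. The martingale $\int_De^{\gamma'Z_t-\gamma'^2t/2}dx$ is bounded in $L^p$ for $1\le p<2d/\gamma'^2$ [K]. By Kahane's inequality, so is $M^H_\gamma(D)$.

Shamov's theorem [Sh, Theorem 25] gives $L^1$ convergence of $M^H_\gamma(f)$ to the chaos of $X$ under three conditions:

* the total masses are uniformly integrable;
* the covariance kernels converge in measure to that of $X$;
* for each $\xi$ in the Gaussian space, $E[\xi X^H(\cdot)]\to E[\xi X(\cdot)]$ in measure.

We have just proved the first. The other two follow from the $L^2(D^2)$ convergence of (1.1). Letting $\gamma'\downarrow\gamma$, the moment bounds give convergence in $L^p$ for the stated range of $p$. ∎

### Proof of Theorems 2 and 3

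**Step 1: an approximate decomposition.** Fix an open set $D'$ with compact closure in $D$, and fix $\eta>0$. Write a superscript $\delta$ for mollification of a kernel in both variables at scale $\delta$. Near $\bar D'$, the kernel
$$\Sigma=\mathcal K^\delta+(\mathcal K_n-\mathcal K_n^\delta)$$
is smooth and positive definite. For the bracket this holds because $\mathcal K_n$ is stationary and the Fourier transform of the mollifier has modulus at most $1$. Moreover,
$$\Sigma+\mathcal K_\infty-\mathcal K_n-\mathcal K=\big[(g-g_0)^\delta-(g-g_0)\big]+(\mathcal K_\infty-\mathcal K_n)^\delta.$$
The last term is $O(\delta^{-d}e^{-nd})$. Choose $\delta$ small and then $n$ large, so that the right side is at most $\eta$ in absolute value on $D'\times D'$.

Let $V$ be an independent smooth Gaussian field with covariance $\Sigma$ on $D'$. Then on $D'$:

* the covariances of $\tilde X=V+Z_\infty-Z_n$ and $X$ differ by at most $\eta$;
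* those of $\tilde X^H=V+Y_\infty-Y_n$ and $\hat X^H$ differ by at most $\eta+o(1)$;
* $|EV(x)^2-n-g(x,x)|\le\eta$.

**Step 2: existence of $M'_X$.** Let $f\ge0$ be continuous with compact support in $D'$. Let $M_r$ denote the approximations in (1.2). The quantity $E(e^{-M_r(f)}-e^{-M_{r'}(f)})^2$ is a combination of three Laplace transforms. By (2.1), applied on two copies of the support of $f$, it changes by $O(\eta)$ when $X$ is replaced by $\tilde X$. For $\tilde X$ it tends to zero as $r,r'\to0$, by (F3).

Since $\eta$ is arbitrary, $M_r(f)$ converges in probability in $[0,\infty]$. Its limit satisfies
$$|Ee^{-M'_X(f)}-Ee^{-M'_{\tilde X}(f)}|\le C\eta\tag{8.2}$$
for all such $f$. Apply this to $tf$, with $t\to0$ and $t\to\infty$. It shows that the limit is finite, and positive if $f\not\equiv0$. Hence the measure $M'_X$ exists.

**Step 3: convergence in law.** Put $\hat\mu_H=M^H_{\gamma_H}/(\varepsilon e^{J(\sigma_H)})$. In Theorem 2 let $\gamma=\kappa$ and $c=c_\lambda$. In Theorem 3 let $c=c(\gamma)$. With $\sigma=\sigma_H$, the chaos of $\tilde X^H$, normalized in the same way, is
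$$e^{\sigma(V-Y_n)-\frac{\sigma^2}2(EV^2-EY_n^2)}\mu_\sigma.$$
By (6.1), Propositions 6 and 8, and (F3), its Laplace functional at $f$ tends to
$$E\exp\Big(-c\int f^\alpha e^{-\frac\kappa2(\gamma-\kappa)(EV^2-n)}\,dM'_{\tilde X}\Big).$$
Use (2.1), Step 1 and (8.2), and let $\eta\to0$. We obtain
$$Ee^{-\hat\mu_H(f)}\to Ee^{-\Lambda(f)},\qquad\Lambda(f)=c\int f^\alpha e^{-\frac\kappa2(\gamma-\kappa)g(x,x)}\,M'_X(dx).\tag{8.3}$$

**Step 4: joint convergence with $X$.** Let $\varphi\in C_c^\infty(D)$. Tilting the probability by the normalized exponential of $\hat X^H(\varphi)$ multiplies $\hat\mu_H$ by a function that converges uniformly to $e^{\gamma\mathcal K\varphi}$. By (1.2), tilting by the normalized exponential of $X(\varphi)$ multiplies $M'_X$ by $e^{\kappa\mathcal K\varphi}$. Since $\alpha\gamma=\kappa$, (8.3) gives
$$E[\Upsilon e^{-\hat\mu_H(f)}]\to E[\Upsilon e^{-\Lambda(f)}]\tag{8.4}$$
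for $\Upsilon=e^{X(\varphi)}$. These variables span a dense subspace of the integrable functions of $X$, so (8.4) holds for all of them.

**Step 5: conclusion.** By (8.1) and (4.7), $\hat\mu_H(A)\to0$ in probability as $|A|\to0$, uniformly in small $H$. Thus no mass escapes to $\partial D$. The limit has finite mass, and (8.4) extends to all bounded continuous $f\ge0$.

With (4.1), this is Theorem 3. The left side of that theorem does not involve $k$, so $b_d$ depends only on $d$.

In the critical window, $\Lambda(f)=c_\lambda M'_X(f)$. Apply (8.4) with $(\Upsilon,f)$ replaced by $(1,2f)$ and by $(e^{-\Lambda(f)},f)$. This gives
$$E\big(e^{-\hat\mu_H(f)}-e^{-c_\lambda M'_X(f)}\big)^2\to0.$$
So $\hat\mu_H\to c_\lambda M'_X$ in probability. Since $e^{J(\sigma_H)}c_\lambda\to\Theta(\lambda)$, Theorem 2 follows. ∎

## References

[BBS] J. Berestycki, N. Berestycki, J. Schweinsberg, The genealogy of branching Brownian motion with absorption, *Ann. Probab.* 41 (2013).

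[BH] F. Bertacco, M. Hairer, Uniqueness of supercritical Gaussian multiplicative chaos, arXiv:2504.07552.

[DL] R. Durrett, T. Liggett, Fixed points of the smoothing transformation, *Z. Wahrsch. Verw. Gebiete* 64 (1983).

[DRSV] B. Duplantier, R. Rhodes, S. Sheffield, V. Vargas, Critical Gaussian multiplicative chaos: convergence of the derivative martingale, *Ann. Probab.* 42 (2014); Renormalization of critical Gaussian multiplicative chaos and KPZ relation, *Comm. Math. Phys.* 330 (2014).

[FFGS] M. Forde, M. Fukasawa, S. Gerhold, B. Smith, The Riemann–Liouville field and its GMC as $H\to0$, and skew flattening for the rough Bergomi model, *Statist. Probab. Lett.* 181 (2022).

[GLT] P. Groeneboom, S. Lalley, N. Temme, Chernoff's distribution and differential equations of parabolic and Airy type, arXiv:1305.6053.

[Gr] P. Groeneboom, Brownian motion with a parabolic drift and Airy functions, *Probab. Theory Related Fields* 81 (1989).

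[HN] P. Hager, E. Neuman, The multiplicative chaos of $H=0$ fractional Brownian fields, arXiv:2008.01385.

[JS] J. Junnila, E. Saksman, Uniqueness of critical Gaussian chaos, *Electron. J. Probab.* 22 (2017).

[JSW] J. Junnila, E. Saksman, C. Webb, Decompositions of log-correlated fields with applications, arXiv:1808.06838.

[K] J.-P. Kahane, Sur le chaos multiplicatif, *Ann. Sci. Math. Québec* 9 (1985).

[La] H. Lacoin, Critical Gaussian multiplicative chaos revisited, arXiv:2209.06683.

[MRV] T. Madaule, R. Rhodes, V. Vargas, Glassy phase and freezing of log-correlated Gaussian potentials, *Ann. Appl. Probab.* 26 (2016).

[MZ] P. Maillard, O. Zeitouni, Slowdown in branching Brownian motion with inhomogeneous variance, *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016).

[NR] E. Neuman, M. Rosenbaum, Fractional Brownian motion with zero Hurst parameter: a rough volatility viewpoint, arXiv:1711.00427.

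[NRR] J. Nolen, J.-M. Roquejoffre, L. Ryzhik, Power-like delay in time inhomogeneous Fisher–KPP equations, *Comm. Partial Differential Equations* 40 (2015).

[Sh] A. Shamov, On Gaussian multiplicative chaos, *J. Funct. Anal.* 270 (2016).

[Wu] Q. Wu, On partition functions for time-inhomogeneous branching random walks, arXiv:2603.14302.
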